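\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[height=22cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\hh}{{\rm H}}
\newcommand{\lh}{{\rm h}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bt}{\mathbf t}
\newcommand{\mm}{\mathbf m^{\mathbf m}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\amb}{H^{\rm amb}(X)}
\newcommand{\pri}{H^{\rm pri}(X)}
\newcommand{\git}{/\!\!/}
\newcommand{\corr}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\str}{str}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
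\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Serre duality and Virasoro constraints]
{Serre duality and genus-one Virasoro conjecture for Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Virasoro conjecture is a system of differential equations for the
descendant Gromov--Witten potential of a smooth projective variety. Guo, Zhang
and Zhou proved its genus-one part, with ambient insertions, for Fano complete
intersections in projective space.

We give a short proof of their theorem. The constraints reduce to finitely many
numerical identities. Serre duality for genus-one quasimaps shows that these
coincide with the corresponding identities for a toric projective bundle, where
they are known. The argument is non-equivariant and involves no $R$-matrix.
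\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Virasoro conjecture}
Let $\cF_g(\bt)$ be the genus-$g$ descendant potential of a smooth complex
projective variety, and let $\mathcal D=\exp\sum_g\hbar^{2g-2}\cF_g$.
Eguchi--Hori--Xiong and Katz \cite{EHX97,EJX98} wrote down differential
operators $L_m$, $m\geq-1$, and conjectured that they annihilate $\mathcal D$.
Write
\[
\mathcal D^{-1}L_m\mathcal D=\sum_{g\geq0}\hbar^{2g-2}\mathscr L_{g,m}(\bt).
\]
The equations $\mathscr L_{g,m}=0$ for $m\geq-1$ are the \emph{genus-$g$
Virasoro constraints}. They were proved in genus zero by Liu--Tian \cite{LT98}
and for curves by Okounkov--Pandharipande \cite{OP06}. For semisimple quantum
cohomology they are due to Dubrovin--Zhang \cite{DZ99} in genus one, and to
Givental and Teleman \cite{Giv01,Tel12} in all genera.

A Fano complete intersection $X\subset\PP^{N-1}$ rarely has semisimple quantum
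cohomology \cite{Hu15}. Let $\amb\subset H^*(X)$ be the image of
$H^*(\PP^{N-1})$. The purpose of this paper is to give a short proof of the
following theorem of Guo--Zhang--Zhou \cite{GZZ26}.

\begin{thm}\label{main}
For every smooth Fano complete intersection $X\subset\PP^{N-1}$ and every
$m\geq-1$, the series $\mathscr L_{1,m}(\bt)$ vanishes when all coefficients of
$\bt=\sum_it_iz^i$ lie in $\amb$.
\end{thm}

\begin{remark}
Two later preprints announce stronger results. OpenAI \cite{Ope26} treats
complete intersections in all genera, with arbitrary insertions, by
degeneration. Liu--Wang \cite{LW26} present an AI-generated argument for all
smooth projective varieties, which they state they have not yet verified. It
rests on trace computations on derived stacks of stable maps. We use neither
preprint, and we claim nothing beyond Theorem~\ref{main}.
\end{remark}

\subsection{The strategy}
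Suppose that $X$ is cut out by a section of
$\mathbb E=\bigoplus_{j=1}^r\cO(m_j)$. In \cite{GZZ26}, $X$ is compared with the
equivariant $\mathbb E$-twisted theory of $\PP^{N-1}$. That theory is semisimple,
but the equivariant parameters add correction terms to the Virasoro constraints.
Removing them requires a computation of the $R$-matrix and an analysis of its
non-equivariant limit.

We compare $X$ instead with the projective bundle
\[
Y=\PP(\cO\oplus\mathbb E^\vee)\longrightarrow\PP^{N-1}.
\]
This is a compact toric variety, so its Virasoro constraints hold without
corrections. The comparison passes through quasimaps with one light marking:
\[
\begin{tikzcd}[column sep=7em]
\mathrm{GW}(X)\ar[r,leftrightarrow,"\text{wall-crossing}"]
 &\mathrm{Qmap}^{\rm light}(X)\ar[d,leftrightarrow,"\text{Serre duality}"]\\
\mathrm{GW}(Y)\ar[r,leftrightarrow,"\text{wall-crossing}"]
 &\mathrm{Qmap}^{\rm light}(Y).
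\end{tikzcd}
\]
The domain of such a genus-one quasimap has trivial dualizing sheaf. The
obstruction bundles for $X$ and $Y$ are therefore dual up to a twist by the
Hodge line bundle. The twist contributes an integral over a projective bundle on
a fixed elliptic curve, and this is the only genus-one integral that the proof
evaluates. It cancels the change in the Virasoro constraint caused by
$\dim Y=\dim X+2r$.

Several ideas come from earlier work. From \cite{GZZ26} we take the reduction to
finitely many one-point identities, and the expression of these identities
through a light marking. Thus Propositions~\ref{prop:wc} and \ref{prop:rec} and
Lemma~\ref{lem:defect} are, for $X$, variants of statements found there; we
prove them below. The absence of contracted elliptic components was exploited by
Kim--Lho \cite{KL18}. In genus zero, the relation between $X$ and
$\mathbb E^\vee$ is quantum Serre duality \cite{Giv96,CG07}, which
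Heath--Shoemaker \cite{HS21} developed for quasimaps. Virasoro constraints for a
local geometry are obtained from a toric compactification in
\cite[Appendix~C]{BW23}. The new step is the genus-one comparison of the
constraints for $X$ and $Y$.

\subsection{Wall-crossing formula and other inputs}
We need only the ordinary $\epsilon$-wall-crossing formula for quasimaps
\cite{CKM14}, in genus one and without markings. It was conjectured by
Ciocan-Fontanine--Kim \cite{CK20} and proved in general by Zhou.

\begin{theorem}[{\cite[Corollary~1.11.3]{Zho22}}]\label{thm:zhou}
Let a reductive group $G$ act on an affine lci variety $W$ with only constant
invariants. Let $\theta$ be a character such that $W^{\rm ss}=W^{\rm s}$ is
nonempty and smooth, with free $G$-action. Let $I(q,z)=1+O(q)$ be the small
$I$-function of the presentation $Z=W\git_\theta G$. Then
\[
\sum_{\beta\neq0}q^\beta\deg\,[Q^{0+}_{1,0}(Z,\beta)]^{\rm vir}=\cF^Z_1(\bt),
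\qquad\text{where }\ \bt(-z)=[zI(q,z)-z]_+ .
\]
\end{theorem}

Here $[\,\cdot\,]_+$ keeps the nonnegative powers of $z$. We produce the light
marking, together with its insertion, by changing the GIT presentation of the
target. This makes a separate heavy--light wall-crossing unnecessary. Enlarging
a presentation to create light points and extended $I$-functions is a known
device; see \cite{CK16,Sho21,JSZ24}.

We also use the following case of the Virasoro conjecture.

\begin{theorem}\label{thm:ss}
The genus-one Virasoro constraints hold for varieties with generically
semisimple quantum cohomology \cite{DZ99,Liu01}. These include smooth projective
toric varieties \cite{Iri07} and del Pezzo surfaces \cite{BM04}.
\end{theorem}

The remaining inputs are Givental's genus-zero mirror theorems and universal
genus-one identities. They are stated in \S\ref{sec:setup} and \S\ref{sec:rec}.

\subsection{Plan of the paper}
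Section~\ref{sec:wc} derives the one-point wall-crossing formula for $X$ and $Y$.
Section~\ref{sec:vir} compares the two sets of constraints and proves
Theorem~\ref{main}.

\section{Wall-crossing formula with one light marking}\label{sec:wc}

\subsection{The setup}\label{sec:setup}
Cohomology has complex coefficients, $\eta$ is the Poincar\'e pairing, and
$\str$ is the supertrace. By Theorem~\ref{thm:ss} we may exclude projective
spaces and all $X$ of dimension at most two. So let $X=\{f_1=\dots=f_r=0\}$,
with $r\geq1$, $m_j=\deg f_j\geq2$ and $n=\dim X=N-1-r\geq3$. Put
\[
M=\sum_jm_j,\qquad c=N-M>0,\qquad
\mathbf m!=\prod_jm_j!,\qquad \mm=\prod_jm_j^{m_j}.
\]
Let $\hh$ be the hyperplane class, so that $c_1(X)=c\,\hh$. A curve of degree
$d$ has Novikov weight $q^d$.

Let $\pri\subset H^n(X)$ be the orthogonal complement of $\amb$. The ambient
classes are exactly the monodromy-invariant ones. Hence an invariant with one
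primitive insertion and all other insertions ambient is zero (see \cite{Hu15}).
In particular, the quantum product and the $S$-operator at an ambient point
preserve $\amb$.

The toric variety $Y$ has homogeneous coordinates $x_1,\dots,x_N$ of class $\hh$
and $p_0,\dots,p_r$ of classes $\xi-m_j\hh$, where $m_0=0$. The classes $\hh$ and
$\xi$ span its nef cone, and
\[
\dim Y=n+2r,\qquad c_1(Y)=c\,\hh+(r+1)\xi,\qquad
H^*(Y)/(\xi)=\C[\hh]/(\hh^N).
\]
In particular $Y$ is Fano. We specialize its Novikov variables as follows:
\emph{a class $\beta$ has weight $((-1)^Mq)^{\hh\cdot\beta}$ if
$\xi\cdot\beta=0$, and weight zero otherwise.}

From now on $Z$ denotes $X$ or $Y$, and we often omit it from the notation. The
small $I$-functions are
\[
I_X=\sum_{d\geq0}q^d
\frac{\prod_{j=1}^r\prod_{l=1}^{m_jd}(m_j\hh+lz)}{\prod_{l=1}^d(\hh+lz)^N},
\qquad
I_Y=\sum_{d\geq0}q^d
\frac{\prod_{j=1}^r\prod_{l=0}^{m_jd-1}(m_j\hh-\xi+lz)}{\prod_{l=1}^d(\hh+lz)^N}.
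\]
We have $I=\one+\tau/z+O(z^{-2})$, with $\tau_X=\delta_{c,1}\mathbf m!\,q\,\one$
and $\tau_Y=0$.

Double brackets $\corr{\,\cdot\,}_g$ denote derivatives of $\cF_g$ at the point
$\tau$, and $*$ is the quantum product there. By the string equation, $*$ and
the primary correlators $\corr{v}_1$ take the same values at every multiple of
$\one$. Define $S(z)=\mathrm{Id}+O(z^{-1})$ by
$\eta(S(z)v,v')=\eta(v,v')+\corr{\frac{v}{z-\psi},v'}_0$, and set
\[
A=(\hh+\tau)\,*,\qquad D=q\tfrac{d}{dq},\qquad
I^{(k)}(z)=(\hh-zD)^kI(q,-z).
\]
The mirror theorem \cite{Giv96,Giv98} says that $S(z)I^{(0)}(z)=\one$. The
quantum differential equation says that $S\circ(\hh-zD)=(A-zD)\circ S$. Therefore
\begin{equation}\label{eq:T}
T_k:=S(z)I^{(k)}(z)=(A-zD)^k\one
=A^k\one-z\sum_{a+b=k-1}A^aD(A^b\one)+O(z^2).
\end{equation}
The class $T_k$ is a polynomial in $q$ and $z$ and equals $\hh^k$ modulo $q$. It
is homogeneous of degree $k$ when $\hh,\xi,z$ have degree $1$ and $q$ has degree
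$c$. Hence $T^X_0,\dots,T^X_n$ is a basis of $\amb[q,z]$ over $\C[q,z]$.

Givental's relation $A_X^{n+1}\one=\mm q\,A_X^{n+1-c}\one$
\cite[Corollaries~9.3 and 10.9]{Giv96} then gives
\begin{equation}\label{eq:char}
\det\bigl(x-A_X|_{\amb}\bigr)=x^{n+1-c}(x^c-\mm q).
\end{equation}

Finally, let $v(z)$ be a polynomial with even cohomology classes as
coefficients, and write $S(z)v(z)=\sum_ig_iz^i$. The descendant--ancestor
correspondence \cite{KM98,Giv01} and the topological recursion relation on
$\overline M_{1,1}$ give
\begin{equation}\label{eq:trr}
\corr{v(\psi)}_1=\corr{g_0}_1+\tfrac1{24}\str(g_1*).
\end{equation}

\subsection{Quasimap invariants with one light marking}
A quasimap to $Y$ consists of line bundles $L,L'$ on a connected nodal curve $C$,
with sections $x_i$ of $L$ and $p_j$ of $L'\otimes L^{-m_j}$. On every component
some $x_i$ and some $p_j$ are nonzero. So $L$ and $L'$ have nonnegative degree on
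every component. Stable maps are a special case.

\begin{lemma}\label{lem:local}
If $\deg L>0$ and $\deg L'=0$, then $p_1=\dots=p_r=0$ and $p_0$ trivializes $L'$.
The same holds in families.
\end{lemma}

\begin{proof}
The bundle $L'$ has degree zero on every component. For $j\geq1$, the bundle
$L'\otimes L^{-m_j}$ has nonpositive degree on every component and negative
degree on one. Since $C$ is connected, it has no nonzero section. By cohomology
and base change, the same is true in a family. Then $p_0$ is nonzero on every
component, so it vanishes nowhere.
\end{proof}

For $d\geq1$, let $Q_d$ be the proper Deligne--Mumford stack of genus-one,
degree-$d$, $0^+$-stable quasimaps $(C,y,L,x_1,\dots,x_N)$ to $\PP^{N-1}$ with one
light marking $y$ \cite{CK16}. Here $y$ is a smooth point of $C$ and may be a
base point. Stability means that $C$ has no rational tails, and that every
component on which $L$ has degree zero contains $y$.

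Thus $C$ is smooth or a cycle of rational curves, and $\omega_C\cong\cO_C$. For
$m>0$ it follows that $H^1(L^m)=H^0(L^{-m})^\vee=0$. So $Q_d$ is smooth of
dimension $Nd+1$. If $\pi$ is the universal curve, then
\[
V_X=\bigoplus_{j=1}^r\pi_*L^{m_j},\qquad
V_Y=\bigoplus_{j=1}^r\bigl(R^1\pi_*L^{-m_j}\bigr)^\vee
\]
are vector bundles of rank $Md$. Put $\lh=c_1(L|_y)$ and
\begin{equation}\label{eq:N}
\cN^Z_k=\sum_{d\geq1}q^d\int_{Q_d}\lh^k\,e(V_Z).
\end{equation}
Only the term with $k=cd+1$ can be nonzero.

\subsection{One-point wall-crossing formula}

\begin{proposition}\label{prop:wc}
For $Z\in\{X,Y\}$ and $2\leq k\leq n+1$,
\[
\cN_k=\corr{A^k\one}_1
-\frac1{24}\sum_{a+b=k-1}\str\bigl((A^aD(A^b\one))*\bigr).
\]
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:zhou} to a presentation of $Z$ that depends on $k$.

\emph{The presentation.} Write $Z=W\git_\theta G$ in the standard way. For $X$,
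the variety $W$ is the affine cone and $G=\C^*$. For $Y$, we have $W=\C^{N+r+1}$
and $G=(\C^*)^2$. Since $k\leq n+1$, we may choose coordinates on $\PP^{N-1}$ so
that $x_1,\dots,x_k$ is a regular sequence on $W$. Let
\[
W'=\{x_1=wv_1,\ \dots,\ x_k=wv_k\}\subset W\times\C_w\times\C^k_v .
\]
Let $G$ fix $w$ and act on $v_i$ as on $x_i$. Let a further $\C^*$ act trivially
on $W$, with weight $1$ on $w$, and with weight $-1$ on each $v_i$.

The open set $\{w\neq0\}\subset W'$ is $W\times\C^*$, and its complement has
dimension $\dim W$. Every component of $W'$ has dimension at least $\dim W+1$.
So $W'$ is an irreducible complete intersection. It is generically reduced, hence
reduced. For $a\geq0$, the semi-invariants of weight $a(\theta,1)$ are the
functions $w^ag$, where $g$ is a semi-invariant of weight $a\theta$ on $W$. The
semistable locus is therefore $W^{\rm ss}\times\C^*$. Thus
$Z=W'\git_{(\theta,1)}(G\times\C^*)$, and this presentation satisfies the
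hypotheses of Theorem~\ref{thm:zhou}.

Let $s$ be the Novikov variable of the new factor. We compare the coefficients
of $s^1$ in that theorem.

\emph{The quasimap side.} In degree one for the new factor, $w$ is the canonical
section of $\cO(y)$ for a smooth point $y\in C$. The sections $v_i$ of $L(-y)$
exist exactly when $x_1(y)=\dots=x_k(y)=0$, and they are then unique. The virtual
dimension is $cd+1-k$, so $d=0$ does not contribute.

For $d\geq1$, using Lemma~\ref{lem:local} in the case of $Y$, the moduli space is
the zero locus in $Q_d$ of the section
\[
\bigl(x_i(y),f_j(x)\bigr)\ \text{ of }\ L|_y^{\oplus k}\oplus V_X,
\qquad\text{respectively}\qquad
\bigl(x_i(y),0\bigr)\ \text{ of }\ L|_y^{\oplus k}\oplus V_Y^\vee .
\]
Its obstruction theory relative to $Q_d$ is given by the same bundle, placed in
degree one. Indeed, each equation $x_i=wv_i$ contributes
$R\pi_*[L(-y)\to L]=L|_y[-1]$. For $X$, the equations $f_j$ contribute $V_X[-1]$.
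For $Y$, the fields $p_1,\dots,p_r$ contribute
$\bigoplus_jR\pi_*L^{-m_j}=V_Y^\vee[-1]$, and the trivialized pair $(L',p_0)$
contributes nothing.

By functoriality \cite{KKP03}, the virtual class pushes forward to the Euler
class of this bundle. The sign in $e(V_Y^\vee)=(-1)^{Md}e(V_Y)$ cancels the sign
in the Novikov weight. So the coefficient of $s$ is $\cN_k$.

\emph{The Gromov--Witten side.} After eliminating $x_1,\dots,x_k$, the new
presentation is toric for $Y$. For $X$ it is cut out of a toric presentation by
sections of the convex bundles $L^{m_j}$. Its $I$-function $I'$ is therefore the
usual hypergeometric series \cite[\S5]{CK16}. In that series, a coordinate of
divisor class $\alpha$ and degree $e$ contributes the factor
$\prod_{l\leq0}(\alpha+lz)/\prod_{l\leq e}(\alpha+lz)$.

In the coefficient of $q^ds$, the coordinate $w$ has class $0$ and degree $1$, so
it contributes $1/z$. Each $v_i$ has class $\hh$ and degree $d-1$, so it
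contributes $\hh+dz$ times the factor of the coordinate $x_i$ that it replaces.
All other factors are unchanged. Hence
\[
I'=I+\frac sz(\hh+zD)^kI+O(s^2),\qquad
\bt(z)=\tau+s\,[I^{(k)}(z)]_++O(s^2).
\]
Stable maps have degree zero for the new factor. So the coefficient of $s$ in
$\cF_1(\bt)$ is $\corr{[I^{(k)}(\psi)]_+}_1$. Since
$[S\,[I^{(k)}]_+]_+=[S\,I^{(k)}]_+=T_k$, the proposition follows from
\eqref{eq:T} and \eqref{eq:trr}.
\end{proof}

\section{Genus-one Virasoro conjecture for Fano complete intersections}
\label{sec:vir}

\subsection{Reconstruction from initial values}\label{sec:rec}
Let $\mu$ act on $H^{i,j}(Z)$ by $i-\frac12\dim Z$. The Euler vector field at
$t\in H^*(Z)$ is $E=c_1(Z)+(1-\frac12\dim Z-\mu)t$. Let $\E$ be quantum
multiplication by $E$ at $t$, and regard $E^k=\E^k\one$ as a vector field. With
$F_1$ the primary genus-one potential, put
\begin{equation}\label{eq:G}
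\cG_k(t)=E^k(F_1)
+\frac1{24}\sum_{a+b=k-1}\str\bigl((\E^a\mu\E^b\one)*_t\bigr)
+\frac14\sum_{a+b=k-1}\str(\E^a\mu\E^b\mu).
\end{equation}
The known $L_{-1}$- and $L_0$-constraints say that $\cG_0=\cG_1=0$.

We use two identities that hold for every smooth projective
variety.\footnote{Liu writes for even cohomology. As observed in \cite{GZZ26},
the calculations are unchanged when odd classes are given odd coordinates and
traces are read as supertraces.}
The first comes from the genus-zero constraints and the genus-one topological
recursion relation:
\begin{equation}\label{eq:small}
\mathscr L_{1,k-1}(\bt)=-\cG_k(u(\bt)),\qquad\text{where }\
\eta(u(\bt),v)=\partial_\one\partial_v\cF_0(\bt).
\end{equation}
See \cite[Proposition~3.5 and the derivation of (5.3)]{Get04}, and also
\cite{DZ99} and \cite[\S4]{Liu01}. The second was deduced by Liu \cite{Liu01}
from Getzler's relation \cite{Get97}:
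\begin{equation}\label{eq:liu}
E^a(\cG_{b+1})=\frac{b(b+1)}{a+b}\,\cG_{a+b},\qquad a,b\geq0,\quad a+b>0.
\end{equation}

We take initial values at $t=c\tau$, because for $X$ we have $\E=cA$ at that
point.

\begin{proposition}\label{prop:rec}
If $\cG^X_k(c\tau)=0$ for $2\leq k\leq n+1$, then Theorem~\ref{main} holds for
$X$.
\end{proposition}

\begin{proof}
Restrict to $t=\sum_{a=0}^nt^a\hh^a$, and let $J\subset\C[[q,t^0,\dots,t^n]]$ be
the ideal generated by all $\cG_k$. The fields $E^a$ are tangent to $\amb$ and
equal $c^a\hh^a$ modulo $(q,t)$. So $E^0,\dots,E^n$ form a frame.

By \eqref{eq:liu}, $J$ is stable under this frame, hence under every
$\partial/\partial t^a$. The case $b=1$ reads
$\cG_{a+1}=\frac{a+1}2E^a(\cG_2)$. Expanding $E^a$ in the frame shows that $J$ is
generated by $\cG_2,\dots,\cG_{n+1}$. If these vanish at $t=c\tau$, then every
element of $J$ has zero Taylor series there. Since $\tau$ is divisible by $q$,
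translation by $c\tau$ is an automorphism of the power series ring. So $J=0$.

For ambient $\bt$ the point $u(\bt)$ is ambient. Now apply \eqref{eq:small}.
\end{proof}

To compute the initial values for $Y$, consider the section
$\Sigma=\{p_1=\dots=p_r=0\}\subset Y$. The class $\xi$ restricts to zero on
$\Sigma$, and $[\Sigma]=\prod_{j=1}^r(\xi-m_j\hh)$. By Lemma~\ref{lem:local},
every nonconstant stable map of nonzero weight lands in $\Sigma$. This has two
consequences.
\begin{enumerate}
\item[(a)] Invariants of positive degree with an insertion $v\in(\xi)$ vanish.
For such $v$ we have $v\,*=v\,\cup$ and $S_Yv=v$.
\item[(b)] Quantum corrections to the cup product are pushed forward from
$\Sigma$. They are multiples of $[\Sigma]$, so they lie in the ideal
$(\xi,\hh^r)$.
\end{enumerate}

\begin{lemma}\label{lem:defect}
For $Z\in\{X,Y\}$ and $2\leq k\leq n+1$,
\begin{equation}\label{eq:defect}
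c^{1-k}\cG_k(c\tau)=c\,\cN_k+\frac{k(k-1-\dim Z)}{48}\str(A^{k-1})
+\frac14\sum_{a+b=k-1}\str(A^a\mu A^b\mu).
\end{equation}
\end{lemma}

\begin{proof}
We first check that $\E$ may be replaced by $cA$ in \eqref{eq:G} at $t=c\tau$.
For $X$ the two operators are equal. For $Y$ we have $\E=cA+(r+1)\xi$, and the
ideal $(\xi)$ is preserved by $\E$, $A$ and $\mu$. We treat the three terms of
\eqref{eq:G} in turn.
\begin{itemize}
\item The class $\E^k\one-c^kA^k\one$ is a combination of the classes
$\xi^i\cup A^{k-i}\one$ with $i\geq1$. By (a), only degree zero contributes to
their genus-one invariants, and that contribution sees only $H^2(Y)$. These
classes have no component in $H^2(Y)$, since $A^{k-1}\one$ has none in $H^0(Y)$
by (b).
\item The second term changes by $\str(v\,*)$ for some $v\in(\xi)$. This is zero
because $v\,*=v\,\cup$ is nilpotent.
\item In the third term, $\E$ and $cA$ agree on $H^*(Y)/(\xi)$. On $(\xi)$ both
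raise the degree, so $(\xi)$ contributes nothing when $a+b\geq1$.
\end{itemize}
Thus, for both targets,
\[
c^{1-k}\cG_k(c\tau)=c\,\corr{A^k\one}_1
+\frac1{24}\sum_{a+b=k-1}\str\bigl((A^a\mu A^b\one)*\bigr)
+\frac14\sum_{a+b=k-1}\str(A^a\mu A^b\mu).
\]
Homogeneity gives $\mu A^b\one=(b-\frac12\dim Z)A^b\one-cD(A^b\one)$. Substitute
this in the first sum and apply Proposition~\ref{prop:wc}.
\end{proof}

\subsection{Comparison formula in genus zero}
The next lemma is known \cite{Hu15,Ke18}. We include a direct proof by a
classical Chern class computation on secant lines.

\begin{lemma}\label{lem:prim}
The operator $A_X$ vanishes on $\pri$.
\end{lemma}

\begin{proof}
The operator is self-adjoint and preserves $\amb$, so it preserves $\pri$. Cup
product with $\hh$ kills $\pri$. If $c>1$, the lemma follows for degree reasons.
If $c=1$, we must show that
$\langle\gamma,\gamma'\rangle_{0,2,1}=-\mathbf m!\,\eta(\gamma,\gamma')$ for
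primitive $\gamma$ and $\gamma'$.

The space $\overline M_{0,2}(\PP^{N-1},1)$ parametrizes lines $\ell$ with two
points $a,b\in\ell$. The equations $f_j|_{a+b}=0$ cut out, in the expected
codimension, the blow-up $B$ of $X\times X$ along the diagonal $\Delta$. Hence
$[\overline M_{0,2}(X,1)]^{\rm vir}$ pushes forward to the Euler class of the
bundle on $B$ with fibre
\[
\bigoplus_jH^0\bigl(\ell,\cO(m_j)(-a-b)\bigr).
\]
This bundle has rank $M-r=n$.

Let $\varepsilon$ be the exceptional divisor, and let $\hh_1,\hh_2$ be the
hyperplane classes of the two factors. Then
$c_1(T_a^*\ell)=\hh_2-\hh_1-\varepsilon$. Filtering by the order of vanishing at
$a$ gives the Chern roots
\[
m_j\hh_1-\varepsilon+i(\hh_2-\hh_1-\varepsilon),\qquad 1\leq i\leq m_j-1 .
\]
Both $\hh_1$ and $\hh_2$ kill $\gamma\otimes\gamma'$. Modulo these classes, the
Euler class is $\mathbf m!\,(-\varepsilon)^n$, which pushes forward to
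$-\mathbf m!\,[\Delta]$.
\end{proof}

\begin{proposition}\label{prop:zero}
For $a+b\geq1$, the supertraces $\str(A^{a+b})$ and $\str(A^a\mu A^b\mu)$ are the
same for $X$ and $Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:prim}, the supertraces for $X$ are traces on $\amb$. By (a) and
(b), $A_Y$ and $\mu$ preserve the filtration
\[
(\xi)\subset(\xi,\hh^r)\subset H^*(Y).
\]
On the first and last graded pieces, $A_Y$ is cup product with $\hh$. It raises
the degree there, so only the middle piece contributes to the traces.

Define $\iota\colon\amb\to H^*(Y)/(\xi)$ by $\iota(\hh^i)=\hh^{i+r}$. This is an
isomorphism onto the middle piece. It commutes with $\mu$ because $\dim Y=n+2r$.
It remains to show that $\iota A_X=A_Y\iota$.

We work modulo $\xi$, where $S_Y$ is defined by (a). The identity
\[
(\hh+dz)^r\prod_{j=1}^r\prod_{l=0}^{m_jd-1}(m_j\hh+lz)
=\hh^r\prod_{j=1}^r\prod_{l=1}^{m_jd}(m_j\hh+lz)
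\]
gives $I_Y^{(r+k)}=\iota I_X^{(k)}$ for all $k\geq0$. So $\Phi=S_Y\iota S_X^{-1}$
sends $T^X_k$ to $T^Y_{r+k}$. Since $T_0^X,\dots,T_n^X$ is a basis over
$\C[q,z]$, the map $\Phi$ is polynomial in $z$. But $\Phi=\iota+O(z^{-1})$, so
$\Phi=\iota$. Setting $z=0$ gives $\iota A_X^k\one=A_Y^{r+k}\one$ for all $k$. The
classes $A_X^k\one$ span $\amb[q]$, so $\iota A_X=A_Y\iota$.
\end{proof}

\subsection{Comparison formula in genus one}

\begin{proposition}\label{prop:one}
For $k\geq2$,
\[
c\,(\cN^Y_k-\cN^X_k)=\frac{kr}{24}\str(A_X^{k-1}).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:char}, \eqref{eq:N} and Lemma~\ref{lem:prim}, both sides vanish
unless $k=cd+1$ for some $d\geq1$. In that case $\str(A_X^{k-1})=c\,(\mm q)^d$.

Let $\mathbb H=\pi_*\omega_\pi$ be the Hodge line bundle on $Q_d$, and let
$\lambda=c_1(\mathbb H)$. The fibres of $\pi$ have trivial dualizing sheaf, so
$\omega_\pi=\pi^*\mathbb H$. Serre duality gives $V_Y=V_X\otimes\mathbb H$. The
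class $\lambda$ is pulled back from $\overline M_{1,1}$, where it has degree
$\frac1{24}$ and square zero. Therefore
\begin{equation}\label{eq:serre}
\cN^Y_k-\cN^X_k=q^d\int_{Q_d}\lambda\,\lh^kc_{Md-1}(V_X)
=\frac{q^d}{24}\int_F\lh^kc_{Md-1}(V_X),
\end{equation}
where $F$ is the fibre of $Q_d\to\overline M_{1,1}$ over a smooth curve $(C,y)$.

There are no rational tails, so every quasimap in $F$ has domain $C$. Thus $F$ is
the familiar projective bundle over $\operatorname{Pic}^dC$ (compare
\cite{BDW96}). Let $\mathcal P$ be the Poincar\'e bundle on
$C\times\operatorname{Pic}^dC$, trivial along $y$. Let $U_m$ be the direct image
of $\mathcal P^m$ on $\operatorname{Pic}^dC$. Since $c_1(\mathcal P)^2=-2$,
Riemann--Roch shows that $U_m$ has rank $md$ and degree $-m^2$. We have
\[
F=\PP(U_1^{\oplus N}),\qquad \lh=c_1(\cO_F(1)),\qquad
V_X|_F=\bigoplus_jU_{m_j}\otimes\cO_F(m_j),
\]
where $\PP$ denotes the bundle of lines. If $\sigma$ is the class of a point of
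$\operatorname{Pic}^dC$, then $\int_F\lh^{Nd}=N$ and $\int_F\sigma\lh^{Nd-1}=1$.

The class $c_{Md-1}(V_X)$ is the coefficient of $x^1$ in
\[
\prod_j\Bigl((m_j\lh+x)^{m_jd}-m_j^2\sigma\,(m_j\lh+x)^{m_jd-1}\Bigr),
\]
namely $r(\mm)^d\bigl(d\,\lh^{Md-1}+(1-Md)\,\sigma\lh^{Md-2}\bigr)$. Hence
\[
\int_F\lh^kc_{Md-1}(V_X)=r(\mm)^d(Nd+1-Md)=kr(\mm)^d .
\]
Substituting this in \eqref{eq:serre} proves the proposition.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $2\leq k\leq n+1$, and subtract \eqref{eq:defect} for $X$ from
\eqref{eq:defect} for $Y$. The supertraces agree by
Proposition~\ref{prop:zero}, and $\dim Y-\dim X=2r$. Hence
\[
c^{1-k}\bigl(\cG^Y_k(0)-\cG^X_k(c\tau_X)\bigr)
=c\,(\cN^Y_k-\cN^X_k)-\frac{kr}{24}\str(A_X^{k-1}).
\]
The right-hand side is zero by Proposition~\ref{prop:one}. Since $Y$ is toric,
$\cG^Y_k=0$ by Theorem~\ref{thm:ss} and \eqref{eq:small}. So
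$\cG^X_k(c\tau_X)=0$, and Proposition~\ref{prop:rec} completes the proof.
\end{proof}

\begin{example}[$X_3\subset\PP^4$]
For the cubic threefold $c=2$, and the only nontrivial case is $k=3$, $d=1$. The
stack $Q_1$ is the product of $\PP^4$ with the universal curve over
$\overline M_{1,1}$. Integration over the position of $y$ sends $\lh^3$ to
$3\hh^2-3\hh\lambda$, and $V_X$ has Chern roots $3\hh$, $3\hh-2\lambda$ and
$3\hh-3\lambda$. This gives $\cN^X_3=-9q$, the value found by equivariant methods
in \cite{GZZ26}, and $\cN_3^Y=-\frac{45}8q$.

For both targets, $\str(A^2)=54q$ and
$\sum_{a+b=2}\str(A^a\mu A^b\mu)=\frac{171}2q$. The right-hand side of
\eqref{eq:defect} is
\[
\Bigl(-18-\frac{27}8+\frac{171}8\Bigr)q=0\quad\text{for }X,\qquad
\Bigl(-\frac{45}4-\frac{81}8+\frac{171}8\Bigr)q=0\quad\text{for }Y.
\]
\end{example}

\end{document}
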